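\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kf}{\mathfrak{K}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\begin{document}
\title{Sharp Serrin type solvability criteria for the prescribed mean curvature equation in arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Om$ be a smooth bounded domain in a complete Riemannian manifold $M$, and let $H(x,z)$ be non-decreasing in $z$. We determine exactly when the Dirichlet problem for graphs of mean curvature $H$ over $\Om$ can be solved for all smooth boundary data. This happens if and only if the strong Serrin condition holds together with a flux inequality of Giusti type. The flux inequality has to be tested only on sets that are invariant under every Killing field along which $H$ is monotone, although $\Om$ itself need have no symmetry. As a consequence, Serrin's criterion for constant $H$ is valid in every homogeneous manifold, and his criterion for variable $H$ in $\R^n$ needs no bound on $\nabla H$ when $H$ is monotone in some direction. We also show that the Serrin condition alone is necessary and sufficient under a weighted curvature inequality that is weaker than the Ricci hypothesis of Alvarez and Sa Earp.
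\end{abstract}

\section{Introduction}

Throughout the paper $M$ is a connected complete Riemannian manifold of dimension $n\ge2$, and $\Om\subset M$ is a bounded domain whose boundary is non-empty and of class $C^{2,\alpha}$, $0<\alpha<1$. The function $H=H(x,z)$ is of class $C^{1,\alpha}$ on compact subsets of $\Ob\times\R$ and satisfies $\partial_zH\ge0$. Put $W=\sqrt{1+|\nabla u|^2}$ and $Tu=\nabla u/W$. A vertical graph in $M\times\R$ with mean curvature $H$ and boundary values $\varphi$ is a solution of
\begin{equation}\tag{$P$}\label{P}
\diver Tu=nH(x,u)\ \text{ in }\Om,\qquad u=\varphi\ \text{ on }\partial\Om .
\end{equation}
We say that \eqref{P} is \emph{always solvable} if it has a solution $u\in C^{2,\alpha}(\Ob)$ for every $\varphi\in C^{2,\alpha}(\Ob)$. Solutions are unique by the maximum principle.

Let $\Hc_{\partial\Om}$ be the inward mean curvature of $\partial\Om$. The \emph{strong Serrin condition} is
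\begin{equation}\tag{$S$}\label{S}
(n-1)\Hc_{\partial\Om}(y)\ge n\sup_{z\in\R}|H(y,z)|\qquad\forall\,y\in\partial\Om .
\end{equation}
Serrin \cite{Se} proved that in $\R^n$ this condition characterizes solvability for arbitrary data when $H$ is constant, and more generally when $H=H(x)$ and $|\nabla H|\le\frac n{n-1}H^2$. Spruck \cite{Sp} treated constant $H$ in manifolds under a lower Ricci bound. The following theorem contains both existence results in the $C^{2,\alpha}$ class.

\begin{teo}[Alvarez--Sa Earp {\cite[Th. 3]{AS}}]\label{T:AS}
If \eqref{S} holds and
\begin{equation}\label{ric}
\Ric_x\ge n\sup_{z\in\R}|\nabla_xH(x,z)|-\frac{n^2}{n-1}\inf_{z\in\R}H(x,z)^2\qquad\forall\,x\in\Om,
\end{equation}
then \eqref{P} is always solvable.
\end{teo}

The same authors proved in \cite{AS2} that \eqref{S} is necessary, even for solutions that are merely continuous up to the boundary. For this they assume that $H$ has a sign, that $\Om$ avoids the cut locus of the boundary point in question, and an upper bound on the radial curvatures. Alvarez \cite{A} extended Theorem \ref{T:AS} to the Killing graphs of \cite{DHL}, again under a Ricci hypothesis.

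Zhou \cite{Z} studied a wider class of equations, with continuous data, and replaced curvature bounds by his Nc-$f$ property. For $H=H(x)$ this asks that no region in $\Ob$ have a boundary of mean curvature identically $\frac n{n-1}H$ or identically $-\frac n{n-1}H$. Together with \eqref{S} the property is sufficient, but it is not necessary: it fails for the Euclidean ball of radius $\frac{n-1}{n|H|}$, where Serrin's theorem applies. In another direction, Giaquinta \cite{Gia} and Giusti \cite{G1,G2} showed that existence in $\R^n$ is governed by inequalities between $\int_AH$ and the perimeter of subsets $A\subset\Om$.

Our purpose is to find the exact condition that takes the place of \eqref{ric}, and to show that it is often empty. Let $\Cc$ be the family of sets $A\subset\Om$ with volume $|A|>0$ and finite perimeter $P(A)$. The perimeter is taken in $M$, so the part of the boundary of $A$ lying on $\partial\Om$ is counted. Write $H^\pm(x)=\lim_{z\to\pm\infty}H(x,z)$, and consider the \emph{flux condition}
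\begin{equation}\tag{$F$}\label{F}
-n\int_AH^+<P(A)\qquad\text{and}\qquad n\int_AH^-<P(A).
\end{equation}
The left-hand sides may equal $-\infty$. Let $\Kf$ be the set of Killing fields $X$ of $M$ such that
\[
\ip{X}{\nabla_xH}\ge0\quad\text{on }\Ob\times\R .
\]
We call $A\in\Cc$ \emph{$\Kf$-invariant} if the flow of each $X\in\Kf$ preserves $A$ up to null sets. The domain $\Om$ is not assumed to be invariant.

\begin{teo}[Main theorem]\label{T:main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] Problem \eqref{P} is always solvable.
\item[(b)] Condition \eqref{S} holds, and \eqref{F} holds for every $A\in\Cc$.
\item[(c)] Condition \eqref{S} holds, and \eqref{F} holds for every $\Kf$-invariant $A\in\Cc$.
\end{enumerate}
\end{teo}

The implication (b)$\Rightarrow$(a) adapts the Euclidean arguments of Giaquinta and Giusti. The new points are the necessity of \eqref{S} with no assumption on $M$ or on the sign of $H$, and above all the implication (c)$\Rightarrow$(b). The latter gives explicit criteria with no curvature hypothesis.

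\begin{cor}\label{C:serrin}
In each of the following cases, \eqref{P} is always solvable if and only if \eqref{S} holds.
\begin{enumerate}
\item[(i)] No non-empty subset of $\Ob$ is preserved by the flows of all the fields in $\Kf$.
\item[(ii)] $M$ is homogeneous and $H$ does not depend on $x$; for instance, $H$ is constant.
\item[(iii)] $M=N\times\R$ is a Riemannian product, with coordinate $t$ on the factor $\R$, and $\partial_tH\ge0$. For instance, $M=\R^n$ and $H$ is monotone in one direction.
\item[(iv)] $M$ is a Hadamard manifold with sectional curvature at most $-1$, and $|H(\cdot,z_0)|\le\frac{n-1}n$ in $\Om$ for some $z_0\in\R$.
\end{enumerate}
\end{cor}

Case (ii) extends to all homogeneous manifolds the sharp criterion of \cite{Se} for $\R^n$ and of \cite{AS2} for $\mathbb H^n$. As an example, take the complex hyperbolic space of real dimension $n\ge4$, with curvature in $[-4,-1]$. Theorem \ref{T:AS} applies to constant $H$ only if $H^2\ge(n-1)(n+2)/n^2$, and the elementary inequality $P(A)>n|A|$ gives \eqref{F} only if $H^2\le1$. Case (ii) also covers the interval in between. To our knowledge (iii) is new even in $\R^n$. Case (iv) contains Theorems 4 and 5 of \cite{AS}, and it removes from the latter both the lower curvature bound and the hypothesis on the principal curvatures of $\partial\Om$.

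When invariant sets do exist, condition (c) can still be completely explicit.

\begin{cor}\label{C:radial}
Let $M=\R^n$, let $H=k(|x|)$ belong to $C^{1,\alpha}(\R^n)$, and put $R=\dist(0,\R^n\setminus\Om)$. Then \eqref{P} is always solvable if and only if \eqref{S} holds and
\[
n\left|\int_0^rk(s)s^{n-1}\,ds\right|<r^{n-1}\qquad\text{for all }0<r\le R .
\]
\end{cor}

Finally, we weaken \eqref{ric} itself, in a way that requires no isometries.

\begin{teo}\label{T:weight}
Suppose there are $z_0\in\R$ and a positive function $a\in C^2(\Ob)$ such that $f=nH(\cdot,z_0)$ satisfies
\begin{equation}\label{wt}
a\Ric(e,e)+\Delta a-\nabla^2a(e,e)+\frac{af^2}{n-1}\ \ge\ \big|\ip{a\nabla f-f\nabla a}{e}\big|
\end{equation}
for all unit vectors $e$ tangent to $\Om$. Then \eqref{P} is always solvable if and only if \eqref{S} holds.
\end{teo}

The choice $a\equiv1$ already contains Theorem \ref{T:AS} and adds its converse. Even then the curvature inequality is needed at one height only, and direction by direction. The first three terms of \eqref{wt} form the sub-static tensor of \cite{B,LX}. If this tensor is non-negative, then \eqref{wt} follows from the Serrin type bound
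\[
|\nabla H-H\nabla\log a|\le\tfrac n{n-1}H^2\qquad\text{at }z=z_0,
\]
however negative the Ricci curvature may be. This is the case in $\mathbb H^n$ with $a=\cosh\dist(\cdot,o)$.

\section{The a priori estimates}

We write $h=(n-1)\Hc_{\partial\Om}$, $\nu$ for the outer unit normal and $\II$ for the second fundamental form of $\partial\Om$. The function $d=\dist(\cdot,\partial\Om)$ is of class $C^2$ in a collar of the boundary, where $\nabla^2d(\nabla d,\cdot)=0$. If $y$ is the boundary point nearest to $x$, the Riccati equation gives, uniformly in $y$,
\begin{equation}\label{riccati}
-\Delta d(x)=h(y)+d(x)\big(|\II|^2+\Ric(\nu,\nu)\big)(y)+o(d(x)).
\end{equation}
We use the standard properties of perimeter \cite{M}: compactness, lower semicontinuity, the coarea and Gauss--Green formulas, and $P(A\cap A')+P(A\cup A')\le P(A)+P(A')$. Since $\Ob\ne M$, every $BV$ function $\zeta$ vanishing outside $\Om$ satisfies the Sobolev inequality
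\begin{equation}\label{sob}
\|\zeta\|_{L^{n/(n-1)}}\le C\int_M|D\zeta|;\qquad\text{in particular }\ |A|^{1-1/n}\le CP(A).
\end{equation}

We begin with three lemmas that lead to the height estimate. The first says that if a Killing field leaves $\Om$ somewhere on a boundary component, then the Serrin inequality is inherited by a foliation near that component. The leaves are in general not parallel hypersurfaces.

\begin{lema}\label{L:collar}
Let $f\in C^{1,\alpha}(\Ob)$ satisfy $h\ge f$ on $\partial\Om$, and let $X$ be a Killing field with $Xf\ge0$ in $\Ob$. Let $\Gamma$ be a component of $\partial\Om$ on which $\phi=\ip X\nu$ takes a positive value. Then on a neighbourhood of $\Gamma$ in $\Ob$ there is a $C^2$ function $\rho\ge0$, without critical points and vanishing exactly on $\Gamma$, such that $Y=-\nabla\rho/|\nabla\rho|$ satisfies $\diver Y\ge f$.
\end{lema}

\begin{proof}
Consider on $\Gamma$ the operator $L=\Delta_\Gamma+|\II|^2+\Ric(\nu,\nu)+\partial_\nu f$ and the compact set $Z=\{h=f\}$. We first show that it suffices to find
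\begin{equation}\label{goal}
v\in C^2(\Gamma)\quad\text{with}\quad v>0\ \text{ on }\Gamma\quad\text{and}\quad Lv>0\ \text{ on }Z.
\end{equation}
Extend such a $v$ to a positive $C^2$ function near $\Gamma$ and put $\rho=d/v$. The level set $\{\rho=s\}$ is the zero set of $b=d-sv$. On it,
\[
\diver Y=-\frac{\Delta b-\nabla^2b(e,e)}{|\nabla b|},\qquad e=\frac{\nabla b}{|\nabla b|}=\nabla d+O(s).
\]
We have $\nabla^2d(e,e)=O(s^2)$ and $|\nabla b|=1-s\ip{\nabla v}{\nabla d}+O(s^2)$. Hence
\[
\diver Y=-\Delta d+s\big(\Delta v-\nabla^2v(\nabla d,\nabla d)-\ip{\nabla v}{\nabla d}\Delta d\big)+O(s^2).
\]
On $\Gamma$ the expression in parentheses equals $\Delta_\Gamma v$. Moreover $d(x)=sv(y)+o(s)$ and $f(x)=f(y)-d(x)\partial_\nu f(y)+o(s)$. With \eqref{riccati} we obtain, uniformly in $y$,
\[
(\diver Y-f)(x)=(h-f)(y)+s\,Lv(y)+o(s).
\]
Now $Lv$ has a positive lower bound on a neighbourhood of $Z$, and $h-f$ has one outside that neighbourhood. So $\diver Y\ge f$ for small $s$.

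\emph{Case 1: $Z\ne\Gamma$.} Choose a H\"older function $\theta$ on $\Gamma$ with mean value zero and $\theta=1$ on $Z$, and solve $\Delta_\Gamma\xi=\theta$. The function $v=e^{\Lambda\xi}$ satisfies $\Delta_\Gamma v\ge\Lambda v$ on $Z$. Thus \eqref{goal} holds for large $\Lambda$.

\emph{Case 2: $Z=\Gamma$.} Now $\Gamma$ is of class $C^{3,\alpha}$ by elliptic regularity. Let $v>0$ be a principal eigenfunction, $Lv=\lambda v$. If $\lambda>0$, then \eqref{goal} holds.

Suppose that $\lambda\le0$. The flow $\Phi_t$ of $X$ preserves mean curvature, so the formula for the variation of mean curvature gives the familiar identity
\[
\Delta_\Gamma\phi+\big(|\II|^2+\Ric(\nu,\nu)\big)\phi=\ip X{\nabla^\Gamma h}.
\]
Since $h=f$ on $\Gamma$, this says $L\phi=Xf\ge0$. On the set $\{\phi>0\}$ we then have
\[
\diver_\Gamma\big(v^2\nabla^\Gamma(\phi/v)\big)=vL\phi-\phi Lv\ge0 .
\]
The maximum of $\phi/v$ is positive, so $\phi/v$ is constant by the strong maximum principle. Therefore $\phi>0$ on all of $\Gamma$, and the hypersurfaces $\Phi_{-s}(\Gamma)$, $0\le s<s_0$, foliate a collar of $\Gamma$ in $\Ob$. Define $\rho(\Phi_{-s}y)=s$. Then
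\[
\diver Y(\Phi_{-s}y)=h(y)=f(y)\ge f(\Phi_{-s}y).\qedhere
\]
\end{proof}

The next lemma is the key step. Minimizers of least volume are a standard device in the Cheeger problem (see \cite{L}), and intersections of isometric copies are used by Gromov \cite{Gr} to symmetrize mean convex domains. Here Lemma \ref{L:collar} is what allows the minimizer to be moved inside a domain that has no symmetry.

\begin{lema}\label{L:inv}
Let $f\in C^{1,\alpha}(\Ob)$ satisfy $h\ge f$ on $\partial\Om$, and suppose that $P(A)\le\int_Af$ for some $A\in\Cc$. Then there is $E\in\Cc$ with $P(E)\le\int_Ef$ which is preserved, up to null sets, by the flow of every Killing field $X$ such that $Xf\ge0$ in $\Ob$.
\end{lema}

\begin{proof}
The functional $\Fc(A)=P(A)-\int_Af$ attains its minimum $m\le0$ among the subsets of $\Om$ of finite perimeter, null sets included. Some minimizer has positive volume: if $m<0$ all of them do, and if $m=0$ the given set is one. By \eqref{sob}, every minimizer satisfies
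\[
|A|^{1-1/n}\le CP(A)\le C\sup|f|\,|A| .
\]
So the minimizers of positive volume have bounded perimeters and volumes bounded away from zero. By compactness, one of them has least volume. Call it $E$. Fix a Killing field $X$ with $Xf\ge0$, and let $\Phi_t$ be its flow, which is complete.

\emph{Step 1.} Let $\Gamma$ be a component of $\partial\Om$ on which $\ip X\nu$ takes a positive value. We claim that $E$ meets some neighbourhood of $\Gamma$ in a null set. Take $\rho$ and $Y$ from Lemma \ref{L:collar} and put $U=\{0\le\rho<s\}$. Let $\sigma$ be the $(n-1)$-dimensional Hausdorff measure, $\partial^*E$ the reduced boundary and $E^{(1)}$ the set of density points of $E$. The outer normal of $U$ along $\{\rho=s\}$ is $-Y$, and $|Y|=1$. So for almost every small $s$ the Gauss--Green formula gives
\[
\int_{E\cap U}f\le\int_{E\cap U}\diver Y\le\sigma(\partial^*E\cap U)-\sigma\big(E^{(1)}\cap\{\rho=s\}\big)=P(E)-P(E\setminus U).
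\]
Thus $\Fc(E\setminus U)\le\Fc(E)$, and $E\setminus U$ is a minimizer. It has positive volume when $s$ is small. By the choice of $E$ we get $|E\cap U|=0$.

\emph{Step 2.} After removing a null set, $E$ is at positive distance from all the components considered in Step 1. On the remaining components $\ip X{\nabla d}\ge0$, so $\ip X{\nabla d}\ge-Cd$ near them. By Gronwall's inequality, a forward trajectory starting in $\Om$ cannot leave $\Om$ through one of these. Hence there is $t_0>0$ with $\Phi_t(E)\subset\Om$ for $0\le t\le t_0$.

Since $\Phi_t$ is an isometry and $f\circ\Phi_t\ge f$ on $E$, we have $\Fc(\Phi_tE)\le m$. Therefore
\[
\Fc(E\cap\Phi_tE)+\Fc(E\cup\Phi_tE)\le\Fc(E)+\Fc(\Phi_tE)\le2m .
\]
Both sets on the left lie in $\Om$, so both are minimizers. For small $t$ the set $E\cap\Phi_tE$ has positive volume, and the choice of $E$ forces $|E\cap\Phi_tE|=|E|=|\Phi_tE|$. So $\Phi_tE=E$ up to a null set for small $t\ge0$, and then for all $t\in\R$ by the group property.
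\end{proof}

\begin{lema}\label{L:comp}
Let $f_k\in C^0(\Ob)$ be a non-increasing sequence with pointwise limit $f_\infty$. Let $0\le\varepsilon_k\le\frac12$ tend to $0$, and let $A_k\in\Cc$ satisfy $(1-\varepsilon_k)P(A_k)\le\int_{A_k}f_k$. Then a subsequence of $A_k$ converges in $L^1$ to a set $A\in\Cc$ with $P(A)\le\int_Af_\infty$.
\end{lema}

\begin{proof}
We have $P(A_k)\le2\sup|f_1|\,|A_k|$. By \eqref{sob} the perimeters are bounded and the volumes are bounded away from zero, so a subsequence converges to some $A\in\Cc$. For $k\ge j$ we have $(1-\varepsilon_k)P(A_k)\le\int_{A_k}f_j$. Hence $P(A)\le\int_Af_j$ for every $j$, and monotone convergence concludes the proof.
\end{proof}

The height estimate is proved by De Giorgi iteration. We state it in a local form, which will also give the necessity of \eqref{S}.

\begin{teo}[A priori height estimate]\label{T:height}
Let $f\in C^0(\Ob)$ and $\varepsilon\in(0,1)$ satisfy $\int_Af\le(1-\varepsilon)P(A)$ for all $A\in\Cc$. Let $u\in C^2(\Ob)$ satisfy $\diver Tu\ge-\tau f$ on $\{u>0\}$, for some $\tau\in[0,1]$. Let $\chi\in C^1(\Ob)$ be non-negative with $u\le\chi$ on $\partial\Om$. If $x_0\in\Ob$ and $\chi=0$ in $\Ob\cap B_r(x_0)$, then
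\[
u(x_0)\le C\big(1+\|\chi\|_{W^{1,1}(\Om)}\big),\qquad C=C(\Om,\varepsilon,\sup|f|,r).
\]
\end{teo}

\begin{proof}
If $\zeta\ge0$ is Lipschitz and vanishes on $\partial\Om\cup\{u\le0\}$, integration by parts gives
\begin{equation}\label{weak}
\int_\Om\ip{Tu}{\nabla\zeta}\le\tau\int_\Om f\zeta .
\end{equation}
Note also that $|Tu|\le1$ and $\ip{Tu}{\nabla u}\ge|\nabla u|-1$.

First take $\zeta=(u-\chi)^+$. On $\{\zeta>0\}$ we have $\ip{Tu}{\nabla\zeta}\ge|\nabla\zeta|-1-2|\nabla\chi|$. By the coarea formula, the right-hand side of \eqref{weak} is at most $(1-\varepsilon)\int|\nabla\zeta|$. Thus $\varepsilon\int|\nabla\zeta|\le|\Om|+2\int|\nabla\chi|$, and \eqref{sob} yields
\begin{equation}\label{L1}
\int_\Om u^+\le C\big(1+\|\chi\|_{W^{1,1}(\Om)}\big).
\end{equation}

Next fix $k\ge1$. For $j\ge0$ put $k_j=k(1-2^{-j})$, $r_j=\frac r2(1+2^{-j})$, $D_j=\Om\cap B_{r_j}(x_0)$, and
\[
I_j=\int_{D_j}(u-k_j)^+,\qquad S_j=D_j\cap\{u>k_{j+1}\}.
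\]
Then $|S_j|\le2^{j+1}I_j/k$. Let $\eta_j$ be a Lipschitz cut-off with values in $[0,1]$, equal to $1$ on $B_{r_{j+1}}(x_0)$ and to $0$ outside $B_{r_j}(x_0)$, with $|\nabla\eta_j|\le2^{j+2}/r$. The function $\zeta=\eta_j(u-k_{j+1})^+$ is admissible in \eqref{weak}, because $u\le0$ on $\partial\Om\cap B_r(x_0)$. We get
\[
\int_\Om|\nabla\zeta|\le|S_j|+\big(2\sup|\nabla\eta_j|+\sup|f|\big)I_j\le C2^jI_j .
\]
By H\"older's inequality and \eqref{sob},
\[
\frac{I_{j+1}}k\le\frac Ck\,|S_j|^{1/n}\int_\Om|\nabla\zeta|\le C4^j\Big(\frac{I_j}k\Big)^{1+1/n}.
\]
Consequently $I_j\to0$ provided $I_0/k\le c$, for a constant $c>0$ depending only on $C$ and $n$. In that case $u(x_0)\le k$. Take $k=\max\{1,c^{-1}\int u^+\}$ and use \eqref{L1}.
\end{proof}

At the boundary we use the logarithmic barrier of \cite{Se} and \cite[Th. 10]{AS}. It requires no curvature assumption, as was observed for $\mathbb H^n$ in \cite[Th. 11]{AS}.

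\begin{teo}[Boundary gradient estimate]\label{T:bdry}
Let $g\in C^1(\Ob\times\R)$ with $\partial_zg\ge0$, and let $\varphi\in C^2(\Ob)$ satisfy $h(y)\ge|g(y,\varphi(y))|$ on $\partial\Om$. Let $u\in C^2(\Ob)$ solve $\diver Tu=g(x,u)$ with $u=\varphi$ on $\partial\Om$, and suppose $|u|+|\varphi|\le m$ for some $m>0$. Then $\sup_{\partial\Om}|\nabla u|$ is bounded in terms of $\Om$, $m$, $\|\varphi\|_{C^2}$ and $\|g\|_{C^1(\Ob\times[-m,m])}$.
\end{teo}

\begin{proof}
For $\kappa\ge1$ put
\[
\psi(t)=\frac1\kappa\log\big(1+\kappa e^{\kappa m}t\big),\qquad t_0=\frac{1-e^{-\kappa m}}\kappa .
\]
Then $\psi(t_0)=m$. On $[0,t_0]$ we have $\psi'\ge1$, $t\psi'\le1$ and $\psi''=-\kappa\psi'^2$. Take $\kappa$ so large that $d$ is $C^2$ on $\{d\le t_0\}$. On this set let $w=\varphi+\psi(d)$, $p=\psi'(d)$ and $W=\sqrt{1+|\nabla w|^2}$. Below, $C$ does not depend on $\kappa$.

We have $|W-p|\le C$. Using $\nabla^2d(\nabla d,\cdot)=0$ and $W^2-\ip{\nabla d}{\nabla w}^2\ge1$, we find
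\[
W^3\diver Tw=W^2\Delta w-\nabla^2w(\nabla w,\nabla w)\le pW^2\Delta d+\psi''+Cp^2 .
\]
By \eqref{riccati}, $\Delta d\le-h(y)+Cd\le g(x,\varphi(x))+Cd$. Since $g(x,w)\ge g(x,\varphi)$, it follows that
\[
W^3\big(\diver Tw-g(x,w)\big)\le\psi''+Cp^2+Cdp^3\le(2C-\kappa)p^2 .
\]
This is negative for large $\kappa$. The maximum principle gives $u\le\varphi+\psi(d)$ on $\{d\le t_0\}$, and in the same way $u\ge\varphi-\psi(d)$. Hence $|\nabla u|\le|\nabla\varphi|+\psi'(0)$ on $\partial\Om$.
\end{proof}

For Theorem \ref{T:weight} we need a gradient bound that does not presuppose a height bound. We obtain it from a weighted $P$-function in the spirit of Payne and Philippin \cite{PP}. The equation is regularized as in Schoen and Yau \cite{SY}, except that we add $\varepsilon\sinh u$ instead of $\varepsilon u$. The inequality $\cosh\ge|\sinh|$ then absorbs the error terms.

\begin{teo}[Global gradient estimate]\label{T:global}
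Let $f\in C^1(\Ob)$ and $0<a\in C^2(\Ob)$ satisfy \eqref{wt}, and suppose $h\ge|f|$ on $\partial\Om$. Let $\varepsilon>0$, and let $u\in C^3(\Om)\cap C^2(\Ob)$ solve
\begin{equation}\label{reg}
\diver Tu=f+\varepsilon\sinh u\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om .
\end{equation}
Then $|u|+|\nabla u|\le C$, where $C$ does not depend on $\varepsilon$ or $u$.
\end{teo}

\begin{proof}
Write $q=|\nabla u|$, $\beta=\varepsilon\sinh u$ and $g=f+\beta$. Evaluating \eqref{reg} at the extrema of $u$ shows that $|\beta|\le\sup|f|$. Below, $C$ and $c$ are positive constants depending only on $\Om$, $f$ and $a$. We claim that, for suitable $\mu,q_0\ge1$ depending only on these data, every maximum point $x_0$ of
\[
\Psi=aq+\mu|u|
\]
satisfies $q(x_0)\le q_0$.

Suppose that $q(x_0)>q_0$. The hypotheses are unchanged under $(u,f)\mapsto(-u,-f)$. So we may assume that $u(x_0)\ge0$ if $x_0\in\Om$, and that $\nabla u=q\nabla d$ at $x_0$ if $x_0\in\partial\Om$. In both cases $\Psi_0=aq+\mu u\le\Psi$ also has a maximum at $x_0$. At $x_0$ take an orthonormal frame with $e_1=\nabla u/q$, and denote covariant derivatives by subscripts. Then $q_j=u_{1j}$.

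\emph{Boundary case.} Since $u=0$ on $\partial\Om$, equation \eqref{reg} at $x_0$ reads $u_{11}/W^3-hq/W=f$. Hence
\[
u_{11}=W^2(hq+fW)\ge|f|W^2(q-W)\ge-|f|W .
\]
The inward derivative of $\Psi_0$ is therefore $a_1q+au_{11}+\mu q\ge(\mu-C)q$. This is positive for large $\mu$, a contradiction.

\emph{Interior case.} Let $B^{ij}=W^{-1}\delta^{ij}-W^{-3}u_iu_j$ and $\Lc v=\diver(B\nabla v)$. At $x_0$ the matrix $B$ is diagonal, with entries $W^{-3},W^{-1},\dots,W^{-1}$. Computing the divergence of $B$ gives
\begin{equation}\label{Lv}
\Lc v=B^{ij}v_{ij}-\frac{2q}{W^2}B(\nabla q,\nabla v)-\frac g{W^2}\ip{\nabla u}{\nabla v}.
\end{equation}
In particular,
\begin{equation}\label{Lu}
\Lc u=\frac g{W^2}-\frac{2q^2u_{11}}{W^5}.
\end{equation}
Differentiating \eqref{reg} and commuting derivatives, we get $(B^{ij}u_{jk})_i=g_k+\Ric(e_k,Tu)$. Since $\Lc q=(B^{ij}u_{jk}u_k/q)_i$, it follows that
\[
\Lc q=g_1+\frac qW\Ric_{11}+\frac1q\sum_{k\ge2}B^{ij}u_{ik}u_{jk}\ \ge\ g_1+\frac qW\Ric_{11}+\frac1{qW}\sum_{k\ge2}u_{kk}^2 .
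\]
The equation itself says $\sum_{k\ge2}u_{kk}=W(g-u_{11}/W^3)$. By the Cauchy--Schwarz inequality and $W\ge q$,
\begin{equation}\label{Lq}
\Lc q\ge g_1+\frac qW\Ric_{11}+\frac1{n-1}\Big(g-\frac{u_{11}}{W^3}\Big)^2 .
\end{equation}
Applying \eqref{Lv} to $a$, we also have
\begin{equation}\label{Laq}
\Lc(aq)=a\Lc q+\frac qW(\Delta a-a_{11})+\frac q{W^3}a_{11}+\frac2{W^2}B(\nabla q,\nabla a)-\frac{q^2}{W^2}ga_1 .
\end{equation}

The condition $\nabla\Psi_0(x_0)=0$ means $au_{1j}=-q(a_j+\mu\delta_{1j})$. For $\mu\ge2\sup|\nabla a|$ this gives
\begin{equation}\label{crit}
|\nabla q|\le C\mu q,\qquad u_{11}\le-c\mu q .
\end{equation}
Observe that $0\le1-q/W\le1-q^2/W^2=W^{-2}$, and that $g_1=f_1+\varepsilon q\cosh u\ge f_1+q|\beta|$. From \eqref{Lq}, \eqref{Laq} and \eqref{crit} we obtain
\[
\Lc(aq)\ge\Big[a\Ric_{11}+\Delta a-a_{11}+\frac{af^2}{n-1}+af_1-fa_1\Big]+(aq-C)|\beta|-\frac{C\mu}{W^2}.
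\]
The bracket is non-negative by \eqref{wt}, and $aq\ge C$ if $q_0$ is large. By \eqref{Lu}, \eqref{crit} and $q\ge1$, we have $\Lc u\ge(c\mu-C)/W^2$. Altogether
\[
\Lc\Psi_0\ge\frac{c\mu^2-C\mu}{W^2}>0
\]
for large $\mu$, which is impossible at an interior maximum. The claim is proved.

Fix these $\mu$ and $q_0$, and let $m=\max|u|$. The claim gives $\Psi\le q_0\sup a+\mu m$, that is,
\[
|\nabla u|\le C(1+m-|u|)\quad\text{in }\Ob .
\]
Integrate this along a shortest geodesic from a maximum point of $|u|$ to $\partial\Om$. We find $\log(1+m)\le C\diam\Om$, which bounds $m$ and then $|\nabla u|$.
\end{proof}

\section{Proof of the solvability theorems}

Let $g$ be of class $C^{1,\alpha}$ on compact subsets of $\Ob\times\R$, with $\partial_zg\ge0$, and let $\varphi\in C^{2,\alpha}(\Ob)$. For $\tau\in[0,1]$ consider the problems
\begin{equation}\tag{$P_\tau$}\label{Pt}
\diver Tu=\tau g(x,u)\ \text{ in }\Om,\qquad u=\tau\varphi\ \text{ on }\partial\Om .
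\end{equation}
Their $C^{2,\alpha}(\Ob)$ solutions belong to $C^3(\Om)$. For such solutions, \cite[Th. 13]{AS} bounds $\sup_\Om|\nabla u|$ in terms of $\sup|u|$, $\sup_{\partial\Om}|\nabla u|$, $\sup_\Om|\Ric|$ and the $C^1$ norm of $g$ on $\{|z|\le\sup|u|\}$. By the Leray--Schauder method (\cite[Chs. 11 and 13]{GT}, \cite[\S3]{AS}), a $C^1(\Ob)$ bound independent of $\tau$ yields a solution for $\tau=1$. Together with Theorem \ref{T:bdry}, this gives the following principle.

\begin{itemize}
\item[($*$)] \emph{Suppose that $h(y)\ge|g(y,\tau\varphi(y))|$ for all $y\in\partial\Om$ and $\tau\in[0,1]$, and that the solutions of \eqref{Pt} are uniformly bounded. Then $(P_1)$ has a solution in $C^{2,\alpha}(\Ob)$.}
\end{itemize}

\begin{proof}[Proof of the main theorem (Theorem \ref{T:main})]
Replacing $u$ by $-u$ and $H(x,z)$ by $-H(x,-z)$ preserves \eqref{S}, turns $\Kf$ into $-\Kf$, and exchanges the two inequalities in \eqref{F}. We call this the \emph{reflection}. Put $f_k=-nH(\cdot,k)$, a sequence which decreases to $-nH^+$.

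If \eqref{F} holds for all $A\in\Cc$, then there are $k\in\mathbb N$ and $\varepsilon\in(0,1)$ such that
\begin{equation}\label{slack}
\int_Af_k\le(1-\varepsilon)P(A)\qquad\forall\,A\in\Cc .
\end{equation}
Otherwise Lemma \ref{L:comp}, with $\varepsilon_k=1/(k+1)$, would produce a set violating \eqref{F}.

\medskip
\emph{(b)$\Rightarrow$(a).} Let $u$ solve \eqref{Pt} with $g=nH$, and put $z_1=\max\{k,\sup|\varphi|\}$ with $k$ as in \eqref{slack}. Then $\diver Tu\ge-\tau f_k$ on $\{u>z_1\}$, and $u\le z_1$ on $\partial\Om$. Theorem \ref{T:height}, applied to $u-z_1$ with $\chi=0$ and $r=1$, bounds $u$ from above independently of $\tau$. The reflection gives a lower bound. By \eqref{S}, principle ($*$) applies.

\medskip
\emph{(a)$\Rightarrow$(b).} Let $u$ be any solution of \eqref{P}. Then $\theta=\max_{\Ob}|Tu|<1$, and the Gauss--Green formula gives $\big|n\int_AH(x,u)\big|\le\theta P(A)$ for all $A\in\Cc$. Since $H^-\le H(\cdot,u)\le H^+$, condition \eqref{F} follows. Hence \eqref{slack} holds too.

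Suppose that \eqref{S} fails. After a reflection if necessary, $h(y_0)<nH(y_0,z_0)$ for some $y_0\in\partial\Om$ and $z_0\in\R$. By monotonicity we may take $z_0\ge k$. We argue in two steps, as in \cite{Se,AS2}, but Theorem \ref{T:height} replaces their second barrier, which is where the curvature and sign assumptions enter.

Since $\Delta d(y_0)=-h(y_0)$, there are small $\delta,R>0$ with $\delta R<1$ such that $d$ is $C^2$ on $D=\Ob\cap\overline{B_R(y_0)}$ and
\[
-(1-\delta d)\Delta d+\delta<nH(x,z_0)\quad\text{on }D .
\]
Define
\[
\psi(t)=\int_0^t\frac{1-\delta s}{\sqrt{1-(1-\delta s)^2}}\,ds,\qquad0\le t\le R .
\]
This function is finite and increasing, and $\psi'(0^+)=+\infty$. Given a solution $u$ of \eqref{P}, put
\[
c_u=\max\Big\{z_0,\ \max_{\Ob\cap\partial B_R(y_0)}u\Big\},\qquad w=c_u+\psi(R)-\psi(d).
\]
Then $w\ge c_u$ on $D$. In the interior of $D$ we have $Tw=-(1-\delta d)\nabla d$, so $\diver Tw<nH(x,z_0)$.

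Suppose that $u-w$ has a positive maximum on $D$. It is not attained on $\partial B_R(y_0)$, where $u\le w$. It is not attained on $\partial\Om\cap B_R(y_0)$, where the inward derivative of $u-w$ is $+\infty$. At an interior maximum we would have $u>z_0$, $\nabla u=\nabla w$ and $\nabla^2u\le\nabla^2w$. This gives
\[
nH(x,u)=\diver Tu\le\diver Tw<nH(x,z_0),
\]
contrary to $\partial_zH\ge0$. Hence $u\le w$, and in particular
\begin{equation}\label{spike}
u(y_0)\le c_u+\psi(R).
\end{equation}

Since $n\ge2$, for every $\Lambda>0$ there is a smooth function $\chi\ge0$, supported in $B_{R/2}(y_0)$, with $\chi(y_0)=\Lambda$ and $\|\chi\|_{W^{1,1}}\le1$. Indeed, a standard bump of height $\Lambda$ and radius $s$ has $W^{1,1}$ norm $O(\Lambda s^{n-1})$. Let $u$ be the solution with data $\varphi=z_0+\chi$. Apply Theorem \ref{T:height} to $u-z_0$, with $f=f_k$, $\tau=1$ and $r=R/2$, at the points of $\Ob\cap\partial B_R(y_0)$. It gives $c_u\le z_0+C$ with $C$ independent of $\Lambda$. Now \eqref{spike} says that $\Lambda\le C+\psi(R)$, which is false for large $\Lambda$. So \eqref{S} holds.

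\medskip
\emph{(c)$\Rightarrow$(b).} Suppose that some $A\in\Cc$ violates \eqref{F}. After a reflection if necessary, $P(A)\le-n\int_AH^+$. Then $P(A)\le\int_Af_k$ for every $k$. By \eqref{S} we have $h\ge f_k$ on $\partial\Om$, and $(-X)f_k\ge0$ for every $X\in\Kf$. Lemma \ref{L:inv} provides $\Kf$-invariant sets $E_k\in\Cc$ with $P(E_k)\le\int_{E_k}f_k$. By Lemma \ref{L:comp}, a subsequence converges in $L^1$ to a set $E\in\Cc$ with $P(E)\le-n\int_EH^+$. Invariance passes to $L^1$ limits, so $E$ contradicts (c).

\medskip
The implication (b)$\Rightarrow$(c) is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:serrin}]
Necessity is part of Theorem \ref{T:main}, so assume \eqref{S}. If $A\in\Cc$ is $\Kf$-invariant, then the support of the volume measure restricted to $A$ is a non-empty subset of $\Ob$ preserved by the flows of all fields in $\Kf$. In case (i) there is therefore no such $A$, and (c) holds.

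In case (ii), $\Kf$ consists of all Killing fields, and their flows generate a transitive group. As $\Ob\ne M$, (i) applies. In case (iii), $\partial_t\in\Kf$ has only unbounded orbits, so (i) applies again.

In case (iv), let $r$ be the distance to a point outside $\Ob$. By the Laplacian comparison theorem, $\Delta r\ge(n-1)\coth r>n-1$. For $A\in\Cc$ we get
\[
n\Big|\int_AH(x,z_0)\Big|\le(n-1)|A|<\int_A\Delta r\le P(A),
\]
which implies \eqref{F}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:radial}]
For necessity, apply (b) to the balls $A=B_r(0)$ with $0<r\le R$.

For sufficiency, note that $\Kf$ contains all infinitesimal rotations about the origin. So the support of a $\Kf$-invariant set $A\in\Cc$ is a union of spheres centred at $0$ and contained in $\Ob$. The set $\R^n\setminus\Ob$ has no bounded component: at a point of its closure farthest from $0$ we would have $\Hc_{\partial\Om}<0$, contrary to \eqref{S}. Hence each of these spheres bounds an open ball contained in $\Om$, and $A\subset B_R(0)$ up to a null set. The $C^1$ field
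\[
Y(x)=n\,x\int_0^1H(tx)\,t^{n-1}\,dt
\]
satisfies $\diver Y=nH$, and $|Y|<1$ on $\overline{B_R(0)}$ by hypothesis. Thus $\big|n\int_AH\big|<P(A)$, and (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:weight}]
By Theorem \ref{T:main} it suffices to deduce \eqref{F} from \eqref{S}. Condition \eqref{S} gives $h\ge|f|$ on $\partial\Om$. Fix $\varepsilon>0$ and consider \eqref{Pt} with $g=f+\varepsilon\sinh z$ and $\varphi=0$. By the maximum principle, every solution satisfies $\varepsilon|\sinh u|\le\sup|f|$. So ($*$) provides a solution $u_\varepsilon$ of \eqref{reg}.

By Theorem \ref{T:global}, $|u_\varepsilon|\le C$ and $|Tu_\varepsilon|\le\theta<1$, with $C$ and $\theta$ independent of $\varepsilon$. For $A\in\Cc$ the Gauss--Green formula gives
\[
\Big|\int_A(f+\varepsilon\sinh u_\varepsilon)\Big|\le\theta P(A).
\]
Letting $\varepsilon\to0$, we obtain $\big|\int_Af\big|<P(A)$. Since $nH^-\le f\le nH^+$, this implies \eqref{F}.
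\end{proof}

\end{document}
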